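# The Normal Approximation to Two-Pass Risk Premia under Misspecification and Weak Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleibergen and Zhan (2022) derive a four-component limit law for the two-pass estimator with one weak factor and local pricing errors. We extend it to any number of factors and arbitrary strengths of identification and misspecification, and we determine how far it is from normal. With $N$ assets and at least two factors, the worst-case error of the normal approximation has exact order $\min\{1,\,N/\sqrt{IS}+1/\sqrt{IS-J}\}$, where $IS$ and $J$ are the population measures of identification and misspecification. With one factor, the second term is absent. When $IS$ diverges but $IS-J$ stays bounded, a fifth component can appear. The worst-case size of the misspecification-robust GLS $t$-test with critical value $z$ then decays only like $2e^{-2}/z^2$.

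**JEL Classification:** C12, C58, G12

**Keywords:** misspecification, weak identification, two-pass estimator, Berry–Esseen bound

## 1 Introduction

A risk factor is usually declared priced on the strength of a $t$-statistic from the two-pass regression of Fama and MacBeth (FM, 1973). Two problems threaten its normal approximation. One is misspecification, for which Kan, Robotti, and Shanken (KRS, 2013) correct the standard errors. The other is that the betas may be close to rank deficient; see Kan and Zhang (1999), Kleibergen (2009), and Gospodinov, Kan, and Robotti (2014).

Kleibergen and Zhan (2022, Theorem 2) treat both problems at once. For one factor, i.i.d. data, and betas and pricing errors of order $T^{-1/2}$, they show that the FM estimator has a non-normal limit with four components. They also advise comparing the rank statistic $IS$ with the misspecification statistic $J$. Kleibergen and Zhan (2026) develop $IS-J$ into an identification measure and test whether it is zero. This leaves open how large the two measures must be for the normal approximation to hold.

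We answer that question up to constants. Theorem 1 removes the restrictions on the number of factors and on the rates. Theorem 2, the main result, gives matching upper and lower bounds on the distance from normality, for general covariance and weight matrices and with constants free of $N$. With several factors, normality holds uniformly exactly when $IS/N^2$ and $IS-J$ both diverge. With one factor, the gap $IS-J$ is irrelevant. Theorem 3 explains the difference through a fifth component, and gives a necessary and sufficient condition for normality along individual sequences. Theorems 4 and 5 provide sharp constants for generalized least squares (GLS).

The term $N/\sqrt{IS}$ is the familiar many-instrument bias; see Bekker (1994) and, for asset pricing, Anatolyev and Mikusheva (2022). That curvature can spoil normality under nearly weak identification is known for nonlinear models from Antoine and Renault (2012) and Andrews and Mikusheva (2016). Here the model is linear and the curvature comes from the pricing errors. Our limit law is a multivariate version of that of Sobel's (1982) statistic for a product of means; Bei and Navjeevan (2026) study inference in such degenerate problems.

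Measuring weakness by worst-case size goes back to Stock and Yogo (2005), who assume correct specification. Kleibergen and Zhan (2021) construct a robust test for the continuous updating pseudo-true value. Vestre (2026) and Ding and Yap (2026) do so for the two-stage least squares estimand with one regressor. We study the conventional statistic instead. To our knowledge, the sharp rate in $IS-J$, and the contrast between one and several factors, are new.

Section 2 sets up the model and extends the four-component law. Section 3 contains the main result. Section 4 treats the GLS $t$-test, and Section 5 concludes. Proofs are in the Appendix.

## 2 The two-pass estimator under misspecification

### 2.1 Pseudo-true value

Let $\mu_R$ be the mean of $N$ asset returns and $\beta$ their $N\times K$ matrix of loadings on $K<N$ factors with covariance matrix $Q$. For a nonrandom positive definite weight matrix $W$, the pseudo-true risk premia are
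$$\lambda_F^*=(\beta'W\beta)^{-1}\beta'W\mu_R.$$
The two-pass estimator replaces $(\mu_R,\beta)$ by $(\hat\mu_R,\hat\beta)$. The FM estimator has $W=I_N$. GLS has $W=\Omega^{-1}$, with $\Omega$ the residual covariance matrix. We normalize:
$$\mu=\sqrt T\,W^{1/2}\mu_R,\qquad b=\sqrt T\,W^{1/2}\beta Q^{1/2},\qquad \lambda=Q^{-1/2}\lambda_F^*,\qquad e=\mu-b\lambda .$$
Then $b'e=0$. Let $(Y_T,B_T)$ be the same transformation of $(\hat\mu_R,\hat\beta)$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm.

### 2.2 Large sample behavior

**Assumption 1.** $N$ and $K$ are fixed. The parameters $(\mu_R,\beta)$ may depend on $T$ in any way, provided $\beta$ has full column rank. Moreover, $\operatorname{vec}(Y_T-\mu,\,B_T-b)\to_d N(0,V)$ with $V$ positive definite, and $\hat V\to_p V$.

The associated *Gaussian model* is
$$Y=\mu+\psi,\qquad B=b+\Psi,\qquad \operatorname{vec}(\psi,\Psi)\sim N(0,V).$$
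In it, the estimator $\hat\lambda=(B'B)^{-1}B'Y$ has four components:
$$\hat\lambda=\lambda+(B'B)^{-1}B'\psi-(B'B)^{-1}B'\Psi\lambda+(B'B)^{-1}\Psi'e. \tag{1}$$

Consider a linear combination $c'\lambda$ with $c\ne0$, for example a single premium. Put $w=(b'b)^{-1}c$ and scale $c$ so that $|bw|=1$. The gradient of $c'\lambda$ with respect to $(\mu,b)$, and the delta-method variance, are
$$G=bw\,(1,-\lambda')+e\,(0,w'),\qquad s^2=\operatorname{vec}(G)'V\operatorname{vec}(G). \tag{2}$$
Define $\hat G$ and $\hat s$ by substituting $B$, $\hat\lambda$, $\hat e=Y-B\hat\lambda$ and $\hat w=(B'B)^{-1}c$. The misspecification-robust statistic of KRS is
$$t=c'(\hat\lambda-\lambda)/\hat s .$$
Let $\hat\lambda_T$ and $t_T$ be the same functions of $(Y_T,B_T)$.

**Theorem 1.** *Under Assumption 1, uniformly in $c$ and $x$,*
$$P(c'\hat\lambda_T\le x)-P(c'\hat\lambda\le x)\to0,\qquad P(t_T\le x)-P(t\le x)\to 0,$$
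*where the Gaussian model is evaluated at the parameters for sample size $T$. Using $\hat V$ in place of $V$ multiplies $t_T$ by $1+o_p(1)$.*

**Proof:** See the Appendix.

Theorem 2 of Kleibergen and Zhan (2022) is the case of $K=1$, $W=I_N$, i.i.d. data and constant $(b,\lambda,e)$. From here on we work in the Gaussian model, where $N$ may also grow.

**Remark 1: GLS.** For i.i.d. data with errors independent of the factors, and $\beta\to0$ at any rate, $V=I_{K+1}\otimes W^{1/2}\Omega W^{1/2}$. GLS therefore corresponds to $V=I$.

### 2.3 The $IS$ and $J$ measures

With $\lambda_{\min}$ the smallest eigenvalue, let
$$IS=\lambda_{\min}(b'b),\qquad J=\lambda_{\min}\big((\mu,b)'(\mu,b)\big)\le IS.$$
For $W=\Omega^{-1}$, these are the population values of the two statistics in Kleibergen and Zhan (2022). For other $W$, they are the analogs that use the weights of the estimator. We also use an index that depends on $c$:
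$$\delta=\frac{|e|}{IS\cdot s_0},\qquad s_0^2=|G|^2=1+|\lambda|^2+|e|^2|w|^2. \tag{3}$$

## 3 Accuracy of the normal approximation

In this section, $\varrho^{-1}I\le V\le\varrho I$ for some $\varrho\geq 1$, and $\Phi$ is the standard normal distribution function.

### 3.1 The sharp rate

For $0<g\le d$, define the worst-case error
$$\Delta(d,g)=\sup\Big\{|P(t\le x)-\Phi(x)| :\ x\in\mathbb R,\ c\neq0,\ IS\ge d^2,\ IS-J\ge g^2\Big\}.$$

**Theorem 2.** *There are constants $0<C_1<C_2$, depending only on $K$ and $\varrho$, such that the following hold for every $N>K$ and every $V$.*

*(a) At every parameter value,*
$$\sup_x|P(t\le x)-\Phi(x)|\le C_2\Big(\frac N{\sqrt{IS}}+\delta\Big).$$
*Always $\delta\le(IS-J)^{-1/2}$. If $K=1$, then $\delta\le IS^{-1/2}$.*

*(b) For all $0<g\le d$,*
$$C_1\,r\le\Delta(d,g)\le C_2\,r,\qquad r=\begin{cases}\min\{1,\ N/d\},&K=1,\\ \min\{1,\ N/d+1/g\},&K\ge2.\end{cases}$$
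*The lower bound already holds at $x=0$.*

*Both parts also hold with $c'(\hat\lambda-\lambda)/s$ in place of $t$.*

**Proof:** See the Appendix.

The theorem has three consequences.

1. With several factors, no value of $IS$, however large, guarantees an accurate normal approximation. The gap $IS-J$ must also be large.
2. With one factor, a large $IS/N^2$ suffices, however large the pricing errors are. This concerns inference on the pseudo-true value, not its interpretation as a risk premium.
3. The lower bound at $x=0$ is a median bias of the estimator. No other choice of standard error can remove it.

### 3.2 A fifth component

Let $\bar e=e/|e|$. If $e=0$, let $\bar e$ be any unit vector orthogonal to the columns of $b$. Define
$$\xi=\psi'bw,\qquad \eta=\Psi'bw,\qquad \zeta=\Psi'\bar e,\qquad a=|e|\,w,\qquad A=|e|\,(b'b)^{-1}.$$
Since $bw$ and $\bar e$ are orthonormal, $(\xi,\eta,\zeta)$ is centered Gaussian with covariance between $\varrho^{-1}I$ and $\varrho I$. Note that $\|A\|=\delta s_0$. Set
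$$n_*=\xi-\lambda'\eta+a'\zeta-\zeta'A\eta,\qquad G_*=bw\,\big(1,-(\lambda+A\zeta)'\big)+\bar e\,\big(0,(a-A\eta)'\big).$$

**Theorem 3.** *Fix $K$ and $\varrho$. Consider any sequence of Gaussian models with $N/\sqrt{IS}\to0$, and with no restriction on $\lambda$, $e$ or $c$.*

*(a) $c'(\hat\lambda-\lambda)=n_*+o_p\big(s_0(1+\delta)\big)$, and $t=t_*+o_p(1)$, where*
$$t_*=n_*\big/\sqrt{\operatorname{vec}(G_*)'V\operatorname{vec}(G_*)}.$$

*(b) Some deterministic affine normalization of $c'\hat\lambda$ converges to $N(0,1)$ if and only if $\delta\to0$.*

**Proof:** See the Appendix.

The first three terms of $n_*$ linearize the three random components of (1). The fifth component, $-\zeta'A\eta$, is a product of two errors in the betas. The error $\zeta$ transmits the pricing errors into the premia of the weaker factors. The error $\eta$ passes that disturbance on to the premium under test.

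**Remark 2: Well identified factors.** Take two factors with orthogonal loadings of orders $1$ and $T^{-\gamma}$, where $0<\gamma<1/2$. Let the premia be bounded and the pricing errors be fixed and nonzero. Then $IS\asymp T^{1-2\gamma}\to\infty$. For the premium on the *strong* factor, however, $\delta\asymp T^{2\gamma-1/2}$. Its estimator is asymptotically normal if and only if $\gamma<1/4$.

## 4 Size of the GLS $t$-test

We now take $V=I$. Let $\chi^2_k(\theta)$ denote a chi-square variable with $k$ degrees of freedom and noncentrality $\theta$.

### 4.1 Several factors

For fixed $N>K$, the size under strong identification and unrestricted misspecification is
$$\alpha_K(z)=\lim_{d\to\infty}\ \sup_{IS\ge d^2,\ c\ne0}P(|t|>z).$$
Theorem 2 gives $\alpha_1(z)=2\Phi(-z)$. A second factor makes the tail polynomial.

**Theorem 4.** *For all $N>K\ge2$ and $z>0$,*
$$\alpha_K(z)\ge P\Big(\chi^2_2(4)\le\big(\sqrt{z^2+4}-z\big)^2\Big). \tag{4}$$
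*This bound is sharp in the tail: $\lim_{z\to\infty}z^2\alpha_K(z)=2e^{-2}$.*

**Proof:** See the Appendix.

The right side of (4) exceeds 5.5% at $z=1.96$. At the hurdle $z=3$ of Harvey, Liu, and Zhu (2016), it exceeds 2.6%, against a nominal level of 0.27%.

### 4.2 One factor

With one factor, the worst case over all pricing errors can be computed at every identification strength.

**Theorem 5.** *Let $K=1$ and $N\ge5$. For all $d,z>0$,*
$$\sup_{IS\ge d^2,\ \lambda,\ e}P(|t|>z)=P\Big(\big|\chi^2_N(d^2/4)-d^2/4\big|>zd\Big).$$
*The supremum is approached at $e=0$.*

**Proof:** See the Appendix.

The proof starts from a reduction to two nuisance parameters, which Vestre (2026) uses for a likelihood ratio statistic. The least favorable limit, $|\lambda|\to\infty$, is the counterpart of perfect endogeneity in the size calculations of Stock and Yogo (2005).

## 5 Conclusion

The two diagnostics of Kleibergen and Zhan (2022) determine, up to constants, the worst-case accuracy of two-pass inference. The requirement $IS\gg N^2$ applies to every model. The requirement that $IS-J$ be large applies exactly when there are two or more factors.

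Some questions remain open. For $K\ge2$, we have not found the exact size at a given critical value, only the bound (4) and its sharp tail. The constants in Theorem 2 are not explicit, and the worst cases allow unbounded premia. Finally, Theorem 1 transfers the Gaussian results to data only for fixed $N$ and nonrandom weights.

## Appendix

Write $m=1+|\lambda|^2$ and $\sigma=\sqrt{IS}$. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on $K$ and $\varrho$.

We use two standard forms of Anderson's (1955) inequality. Under a symmetric unimodal density, the probability of a symmetric interval decreases as the interval is shifted. The probability that a Gaussian vector lies in a centered ball does not increase when its mean moves away from zero or its covariance grows from that of a centered Gaussian.

### Proof of Theorem 1

Let $X_T=\operatorname{vec}(Y_T-\mu,B_T-b)$ and $X\sim N(0,V)$, and take arbitrary sequences $c_T$ and $x_T$. Both $c'\hat\lambda$ and $\hat s^2$ are rational functions of the noise. Each event in the theorem is therefore determined by the signs of a fixed number of polynomials of bounded degree, evaluated at $X_T$ or at $X$.

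Pass to a subsequence along which the rule that combines the signs, and the set of identically zero polynomials, are constant. Scale the other polynomials to have coefficient vectors of unit length. Along a further subsequence, they converge to nonzero polynomials $p_j$.

Since $P(p_j(X)=0)=0$, the sign vectors at $X_T$ and at $X$ both converge in distribution to that of $(p_j(X))_j$. The difference of the probabilities thus tends to zero. Every subsequence contains such a subsequence, which proves uniformity.

Finally, the ratio of the two variance estimates lies between the extreme eigenvalues of $V^{-1}\hat V$, which tend to one in probability. ∎

### Proof of Theorem 2

*Step 1: Bounds on $\delta$.* If $K=1$, then $|w|=1/\sigma$. Hence $s_0\ge|e|/\sigma$ and $\delta\le1/\sigma$.

For general $K$, suppose that $J<IS$. Let $d_i^2$ be the eigenvalues of $b'b$, and $\lambda_i$ the coordinates of $\lambda$ in its eigenbasis. The matrix $(\mu,b)'(\mu,b)-JI$ is singular, while its block $b'b-JI$ is not. The Schur complement of that block is therefore zero, which gives
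$$|e|^2=J\Big(1+\sum_i\frac{\lambda_i^2d_i^2}{d_i^2-J}\Big)\le\frac{m\,IS^2}{IS-J}.$$
Since $s_0^2\ge m$, we obtain $\delta\le(IS-J)^{-1/2}$.

*Step 2: Deterministic bounds.* Put $\Gamma=(b'b)^{1/2}$, $E=b\Gamma^{-1}$ and $v=\psi-\Psi\lambda$. Define
$$\Lambda=1+|E'(\psi,\Psi)|+|\zeta|+N^{-1/2}|(\psi,\Psi)|.$$
Each moment of $\Lambda$ is bounded in terms of $K$ and $\varrho$. Also, $|E'v|\le\sqrt m\,\Lambda$ and $|v|\le\sqrt{Nm}\,\Lambda$. We have $\Gamma^{-1}B'B\Gamma^{-1}=I+M$, where
$$M=E'\Psi\Gamma^{-1}+\Gamma^{-1}\Psi'E+\Gamma^{-1}\Psi'\Psi\Gamma^{-1}.$$

Suppose that $N\le\sigma$ and $\Lambda^2\le\sigma/6$. Then $\|M\|\le3\Lambda^2/\sigma\le1/2$. Because $\Gamma\hat w=(I+M)^{-1}\Gamma w$ and $|\Gamma w|=1$,
$$|\Gamma(\hat w-w)|\lesssim\frac{\Lambda^2}\sigma,\quad |\hat w-w|\lesssim\frac{\Lambda^2}{\sigma^2},\quad |\hat w|\lesssim\frac1\sigma,\quad |B\hat w|\lesssim1,\quad |B\hat w-bw|\lesssim\frac{\Lambda^2\sqrt N}\sigma. \tag{5}$$

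Next, $\hat\lambda-\lambda=(B'B)^{-1}q$, with
$$q=B'(e+v)=\Gamma E'v+|e|\zeta+\Psi'v,\qquad |\Gamma^{-1}q|\lesssim\Lambda^2\big(\sqrt m+|e|/\sigma\big).$$
Using $\hat e-e=v-B(\hat\lambda-\lambda)$, we get
$$|\hat\lambda-\lambda|\lesssim\Lambda^2\Big(\frac{\sqrt m}\sigma+\frac{|e|}{\sigma^2}\Big),\qquad |\hat e-e|\lesssim\Lambda^2\Big(\sqrt{Nm}+\frac{|e|}\sigma\Big). \tag{6}$$

Let $\varepsilon=N/\sigma+\delta$ and $Z=w'(\Gamma E'v+|e|\zeta)/s$. By (2), $Z\sim N(0,1)$, and clearly $|Z|\lesssim\Lambda$. From (5),
$$|c'(\hat\lambda-\lambda)-sZ|=\big|(\hat w-w)'(\Gamma E'v+|e|\zeta)+\hat w'\Psi'v\big|\lesssim\Lambda^3\varepsilon s_0.$$
Furthermore,
$$\hat G-G=(B\hat w-bw)(1,-\lambda')-B\hat w\,(0,(\hat\lambda-\lambda)')+(\hat e-e)(0,\hat w')+e\,(0,(\hat w-w)').$$
Thus (5) and (6) give $|\hat s-s|\lesssim|\hat G-G|\lesssim\Lambda^2\varepsilon s_0$.

Since $s\gtrsim s_0$, there is a constant $c_0\in(0,1/6]$ such that $\varepsilon\Lambda^2\le c_0$ implies
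$$|c'(\hat\lambda-\lambda)/s-Z|+|t-Z|\lesssim\varepsilon\Lambda^3. \tag{7}$$
The condition $\varepsilon\Lambda^2\le c_0$ includes the two conditions assumed above.

*Step 3: Upper bound.* Write $(\psi,\Psi)=ZH+\Xi$, where $\operatorname{vec}(H)=V\operatorname{vec}(G)/s$. Then $|H|\le\sqrt\varrho$, and $\Xi$ is independent of $Z$.

Let $\Lambda_0$ be $\Lambda$ evaluated at $\Xi$. It has bounded moments, it is independent of $Z$, and $\Lambda\lesssim\Lambda_0(1+|Z|)$. By (7), the events $\{t\le x\}$ and $\{Z\le x\}$ can differ only if
$$\varepsilon\Lambda^2>c_0\qquad\text{or}\qquad |Z-x|\lesssim\varepsilon\Lambda_0^3(1+|Z|)^3.$$
The first event has probability $\lesssim\varepsilon$ by Markov's inequality. For the second, split according to $k-1\le|Z|<k$. For every $h>0$,
$$P\big(|Z-x|\le h(1+|Z|)^3\big)\le\sum_{k\ge1}2h(1+k)^3\,\Phi'(k-1)\lesssim h.$$
Conditioning on $\Lambda_0$ shows that the second event also has probability $\lesssim\varepsilon$. The same argument applies to $c'(\hat\lambda-\lambda)/s$. Together with Step 1, this proves (a) and the upper bound in (b).

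*Step 4: Lower bound of order $N/d$.* Let $u_i$ and $\iota_j$ be the coordinate vectors of $\mathbb R^N$ and $\mathbb R^K$. Take
$$b=(hu_1,\dots,hu_{K-1},du_K),\quad h\ge d,\qquad e=0,\qquad \lambda=\ell\iota_K,\qquad c\propto\iota_K.$$
Then $IS=d^2$ and $J=0$.

Let $\omega$ be the last column of $\Psi$ with its first $K-1$ entries set to zero. As $h\to\infty$, partialling out the first $K-1$ columns of $B$ amounts to deleting the first $K-1$ rows. Letting $\ell\to\infty$ afterwards gives
$$\frac{\hat\lambda_K-\ell}{\ell}\to-\frac{d\omega_K+|\omega|^2}{|du_K+\omega|^2}.$$
Hence
$$P(\hat\lambda_K\le\ell)\to\tfrac12+P\big(0<-\omega_K<|\omega|^2/d\big).$$

Given $\omega_K$, the remaining $N-K$ entries of $\omega$ are Gaussian with covariance at least $\varrho^{-1}I$. By Anderson's inequality, $|\omega|^2\ge(N-K)/(4\varrho)$ with conditional probability at least $1/2$. Since $N-K\ge N/(K+1)$, it follows that $\Delta(d,g)\gtrsim\min\{1,N/d\}$.

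*Step 5: Lower bound of order $1/g$ for $K\ge2$.* This step uses Theorem 3(a), whose proof relies only on Step 2. Fix $N$, $V$ and $y>0$. Let $h\to\infty$ in
$$b=(h^4u_1,\dots,h^4u_{K-1},\ yu_1+hu_K),\qquad \lambda=hy\,\iota_K,\qquad e=h^3u_{K+1},\qquad c\propto\iota_1. \tag{8}$$
The block of $b'b$ for factors $1$ and $K$ has determinant $h^{10}$ and trace $h^8+h^2+y^2$. Therefore $IS=h^2-o(1)$.

To bound $J$, apply $(\mu,b)$ to a test vector with first entry $1$ and last entry $-(hy+h^3/y)$. Choose its second entry to cancel the $u_1$ component, and set the rest to zero. The Rayleigh quotient gives
$$J\le\frac{h^8/y^2+h^6}{(hy+h^3/y)^2}=\frac{h^4}{h^2+y^2}.$$
Thus $\liminf(IS-J)\ge y^2$. If $y>g$, these parameters are eventually admissible in $\Delta(d,g)$.

Inverting the same block shows that $bw\to u_1$, $a/h\to-y\iota_K$ and $A/h\to\iota_K\iota_K'$. By Theorem 3(a),
$$c'(\hat\lambda-\lambda)/h\to_d y^2-X_1X_2,\qquad X_1=y+\Psi_{1K},\quad X_2=y+\Psi_{K+1,K}. \tag{9}$$

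Let $P_\pm=(\Psi_{1K}\pm\Psi_{K+1,K})/2$, so that $X_1X_2=(y+P_+)^2-P_-^2$. For $y\ge1$, the event $X_1X_2<y^2$ contains the disjoint events
$$\{-2y<P_+\le0\}\qquad\text{and}\qquad\{0<P_+<1/(3y),\ 1\le P_-\le2\}.$$
The first has probability at least $\frac12-e^{-2y^2/\varrho}$. The second has probability $\gtrsim1/y$. So $P(X_1X_2<y^2)-\frac12\gtrsim1/y$ for all $y\ge y_0(\varrho)$.

Taking $y=\max\{2g,y_0\}$ gives $\Delta(d,g)\gtrsim\min\{1,1/g\}$. Combined with Step 4, this proves (b). Both steps concern only the sign of $c'(\hat\lambda-\lambda)$, that is, the point $x=0$. ∎

### Proof of Theorem 3

(a) Let $s_*=s_0+\|A\|=s_0(1+\delta)$. We have $\Lambda=O_p(1)$ and $\|M\|=O_p(1/\sigma)$. The bounds (5) and (6), which do not require $\delta$ to be small, hold with probability tending to one.

From $(I+M)^{-1}=I-M+O_p(\sigma^{-2})$ and $E\Gamma w=bw$,
$$\hat w=w-\Gamma^{-1}E'\Psi w-\Gamma^{-2}\eta-\Gamma^{-2}\Psi'\Psi w+O_p(\sigma^{-3}).$$
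Multiplying by $|e|$ and using $N\le\sigma$ gives
$$|e|\hat w=a-A\eta+O_p(s_*/\sigma).$$
Similarly,
$$\hat\lambda-\lambda=\Gamma^{-1}(I+M)^{-1}\Gamma^{-1}q=A\zeta+O_p(s_*/\sigma).$$
By (5) and $(bw)'v=\xi-\lambda'\eta$,
$$c'(\hat\lambda-\lambda)=(\Gamma\hat w)'E'v+|e|\hat w'\zeta+\hat w'\Psi'v=n_*+O_p(s_*N/\sigma).$$

By (5), $B\hat w=bw+o_p(1)$. By (6) and $|e||\hat w|=O_p(s_*)$, we have $|\hat e-e||\hat w|=o_p(s_*)$. Hence $\hat G=G_*+o_p(s_*)$.

Now $|G_*|$ is the length of the Gaussian vector $(1,\lambda+A\zeta,a-A\eta)$. This vector has fixed dimension and second moment $\gtrsim s_*^2$. Thus $s_*/|G_*|=O_p(1)$. Since $n_*=O_p(s_*)$, we obtain $t=t_*+o_p(1)$.

(b) If $\delta\to0$, Theorem 2(a) applies. Otherwise, take a subsequence along which $\delta$ is bounded away from zero, and along which the coefficients of $n_*/s_*$ and the covariance of $(\xi,\eta,\zeta)$ converge.

The limit of $A/s_*$ is nonzero. So $c'(\hat\lambda-\lambda)/s_*$ converges in distribution to a polynomial of degree exactly two in a nondegenerate Gaussian vector. Such a variable has a positive fourth cumulant, so it is neither normal nor constant. By the convergence of types theorem, no affine normalization has a normal limit. ∎

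### Proof of Theorem 4

*Lower bound.* Use (8) with $y=\sqrt2$. By Theorem 3(a),
$$t\to_d(2-X_1X_2)/|X|,$$
where $X=(X_1,X_2)$ is as in (9) and $|X|^2\sim\chi^2_2(4)$. The limit is at least $(2-|X|^2/2)/|X|$, which exceeds $z$ when $|X|<\sqrt{z^2+4}-z$. This proves (4).

As $z\to\infty$, this disc has radius $(2+o(1))/z$, and the density of $X$ at the origin is $e^{-2}/(2\pi)$. The right side of (4) is therefore $(2e^{-2}+o(1))/z^2$.

*Upper bound.* By Theorem 3(a), $\alpha_K(z)\le\sup P(|t_*|>z-1)$, so it suffices to bound the tail of $t_*$. If $e=0$, then $t_*$ is standard normal. Otherwise, diagonalize $A$, with eigenvalues $A_j>0$. Then
$$t_*=\frac{\sum_{j=0}^Kn_j}{D},\qquad D^2=\sum_{j=0}^KD_j^2,$$
where the pairs $(n_j,D_j)$ are independent and $(n_0,D_0)=(\xi,1)$. For $j\ge1$,
$$n_j=A_j(\theta_1\theta_2-X_1X_2),\qquad D_j=A_j|X|,$$
with $X=(\lambda_j/A_j+\zeta_j,\ \eta_j-a_j/A_j)\sim N(\theta,I_2)$. Put $t_j=n_j/D_j$ and $S_j^2=\mathbb E D_j^2$. We need three facts, each uniform in the parameters and trivial for $j=0$.

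(i) *The ratio $n_j/S_j$ has bounded moments of every order.* Indeed, $|n_j|/S_j\le|X-\theta|+|X-\theta|^2$.

(ii) *$P(D_j\le\epsilon S_j)\lesssim\epsilon^2$.* This follows from Markov's inequality and
$$\mathbb E\,e^{-\tau|X|^2}=\frac{\exp(-\tau|\theta|^2/(1+2\tau))}{1+2\tau}\le\frac1{\tau(2+|\theta|^2)}.$$

(iii) *$P(|t_j|>z)\le(2e^{-2}+o(1))/z^2$.* To see this, note that
$$|t_j|\le|X-\theta|+\frac{|X-\theta|^2}{2|X|}\qquad\text{and}\qquad|t_j|\le\frac{|X|^2+|\theta|^2}{2|X|}.$$
Outside an event of probability $e^{-\sqrt z/2}$, we have $|X-\theta|\le z^{1/4}$. For large $z$, the event $|t_j|>z$ then forces $|X|\le z^{-1/2}$ and $|\theta|\le2z^{1/4}$ by the first inequality. By the second, it forces $|X|\le|\theta|^2/(2z-1)$. On this set, the density of $X$ is at most $(1+o(1))e^{-|\theta|^2/2}/(2\pi)$. The probability of the set is thus at most
$$(1+o(1))\,\frac{|\theta|^4e^{-|\theta|^2/2}}{8z^2}.$$
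Maximizing at $|\theta|^2=4$ gives (iii).

By (iii) and independence, the probability that two of the $|t_j|$ exceed $z^{2/3}$ is $O(z^{-8/3})$. Outside this event, $|t_*|>z$ implies $|n_j|>z'D$ for some $j$, where $z'=z-Kz^{2/3}$.

Let $k$ maximize $S_j$. The case $j=k$ has probability at most $P(|t_k|>z')$. For $j\ne k$, either $|n_j|>z^{1/2}S_j$, or both $|t_j|>z'$ and $D_k<z^{1/2}S_k/z'$. By (i)–(iii) and independence, these events have probability $O(z^{-3})$. Hence $P(|t_*|>z)\le(2e^{-2}+o(1))/z^2$ uniformly. ∎

### Proof of Theorem 5

*Step 1: Reduction to $e=0$.* For $K=1$, $V=I$ and $c>0$,
$$t=\frac{B'(Y-\lambda B)}{\sqrt{|B|^2+|Y|^2}}.$$
The quadratic form in the numerator has one positive and one negative eigenvalue. Each has multiplicity $N$ and depends only on $\lambda$. The law of $t$ thus depends on the mean $(b,\mu)$ only through the lengths of its two eigenspace components.

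These lengths are determined by two facts. The form vanishes at the mean, and the mean has squared length $md_e^2$, where $d_e^2=|b|^2+|e|^2/m\ge IS$. We may therefore take $e=0$ and $|b|=d_e$.

Put $L=-\lambda$, $U=(Y-\lambda B)/\sqrt m$ and $S=(B+\lambda Y)/\sqrt m$. Then $U\sim N(0,I_N)$ and $S\sim N(\sqrt m\,b,I_N)$ are independent. With $u=|S|^2$ and $v=|U|^2$,
$$t=\frac{S'U+Lv}{R},\qquad R=\sqrt{u+v}. \tag{10}$$
The law of $|t|$ is even in $L$, so let $L\ge0$.

*Step 2: The derivative in $L$.* The cosine of the angle between $S$ and $U$ is independent of $(u,v)$. Its density is $k(x)\propto(1-x^2)_+^\nu$, where $\nu=(N-3)/2\ge1$. For any real $z$, we have $t>z$ exactly when the cosine exceeds $x_z=(zR-Lv)/\sqrt{uv}$.

Let $f_{N,\theta}$ be the density of $\chi^2_N(\theta)$, with $\theta=md_e^2$. Then $f_{N,\theta}=e^{-\theta/2}\Upsilon f_{N,0}$, where $\Upsilon(u)={}_0F_1(N/2;\theta u/4)$. With $\kappa=2\Upsilon'/\Upsilon\ge0$, the power series gives
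$$\partial_\theta f_{N,\theta}=-\partial_uf_{N+2,\theta},\qquad \theta f_{N+2,\theta}=u\kappa f_{N,\theta}.$$
Also, $d\theta/dL=2L\theta/m$ and $\partial_ux_z=v(L-z/R)/(2u\sqrt{uv})$. Differentiating at fixed $d_e$ and integrating by parts in $u$ yields
$$m\,\frac{d}{dL}P(t>z)=\mathbb E\Big[k(x_z)\frac v{\sqrt{uv}}\Big\{m-\kappa\Big(L^2-\frac{Lz}R\Big)\Big\}\Big].$$

Change variables to $u=R(R-p)$ and $v=Rp$, with $0<p<R$ and Jacobian $2R^2$. Define
$$H_z=\big(p(R+2Lz)-mp^2-z^2\big)_+=\big(p(R-p)-(z-Lp)^2\big)_+ .$$
For a constant $C>0$ that does not depend on $z$, the expectation equals
$$C\iint R^Ne^{-R^2/2}\,\Upsilon\,p\,\Big\{m-\kappa\Big(L^2-\frac{Lz}R\Big)\Big\}H_z^\nu\,dR\,dp.$$

For each $p$, the integral of $\partial_R\big(R^{N-1}e^{-R^2/2}\Upsilon H_z^\nu\big)$ over $R>p$ is zero, and $\partial_R\Upsilon=\kappa(R-p/2)\Upsilon$. Adding $mp$ times this derivative to the integrand gives
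$$m\,\frac{d}{dL}P(t>z)=C\iint R^{N-1}e^{-R^2/2}\,\Upsilon\,p\,\big\{\Theta_zH_z^\nu+m\nu pH_z^{\nu-1}\big\}\,dR\,dp,$$
where
$$\Theta_z=\frac{m(N-1)}R+\kappa\Big(R+Lz-\frac{mp}2\Big),$$
and $H_z^0$ means the indicator of $H_z>0$.

If $H_z>0$, then $mp<R+2Lz$, so $\Theta_z>0$. For $z>0$, we have $H_z\ge H_{-z}$ and $\Theta_z\ge\Theta_{-z}$. The integrand at $z$ therefore dominates the integrand at $-z$. Hence $P(|t|>z)=P(t>z)+1-P(t>-z)$ is nondecreasing in $L$.

*Step 3: The limit.* As $L\to\infty$, (10) converges in distribution to $U_1+|U|^2/d_e$. Given $|U|$, the coordinate $U_1$ has a symmetric unimodal density. By Anderson's inequality, $P\big(|U_1+|U|^2/d_e|>z\big)$ is nonincreasing in $d_e$.

The supremum is therefore approached at $d_e=d$, that is, at $IS=d^2$ and $e=0$. Finally,
$$U_1+\frac{|U|^2}d=\frac{|U+du_1/2|^2-d^2/4}{d},$$
which gives the stated formula. ∎
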